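\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Plow}{\underline{P}}
\newcommand{\Pup}{\overline{P}}

\begin{document}
\title{Colonel Blotto Under Majority Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two players divide their budgets among weighted battlefields, and the one who takes a majority of the weight wins. We solve this game in the limit of many fields. When no field is large, independent uniform bids, rescaled to the budget, are nearly optimal for both players. An underdog with a fraction $r$ of her rival's budget then wins with probability close to $\Phi(-\sqrt3(1-r)/\sigma)$, where $\sigma^2$ is the sum of the squared weights. For any fixed $r\in(1/2,1)$ and comparable weights her chance is exponentially small, and we determine it to within a polynomial factor.
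\end{abstract}

\noindent\textbf{\textit{JEL Classifications:}} C72; D72; D74

\newpage

\section{Introduction}

What is an advantage in resources worth when only a majority counts? Two players simultaneously divide their budgets among $n$ battlefields whose weights sum to one. Each field goes to the higher bid, and the player who collects more than half of the weight wins. This is the problem of two candidates in an electoral college, or of two parties contesting a legislature. \citet{borel} posed it with three fields. The variant in which players maximize their \emph{expected} weight is now well understood, but the majority game with more fields has remained open \citep[see][]{kr}. We find its value, and nearly optimal strategies, when the fields are many.

There are two regimes. Let the underdog have a fraction $r$ of the favorite's budget, and let $\sigma^2$ be the sum of the squared weights. In the first regime $1-r$ is of order $\sigma$, and either player may win. We show that the underdog's probability of winning is approximately
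\[
\Phi\left(-\sqrt3\,\frac{1-r}{\sigma}\right),
\]
where $\Phi$ is the standard normal cdf. The error tends to zero, uniformly in $r$, as long as the largest weight is small relative to $\sigma$.

In the second regime the gap is wider and the underdog almost always loses. She has no chance if $r<1/2$. If $r>1/2$ and the weights are comparable, we determine her chance up to a factor polynomial in $n$. With equal weights it is $n^{O(1)}e^{-nI(r)}$, where
\[
I(r)=\max_{\tau\geq0}\left\{(1-r)\tau-\log\frac{(1-r)\sinh\tau}{\sinh((1-r)\tau)}\right\}.
\]

Why is the majority objective hard? A player who counts expected weight cares only about the marginal distributions of her rival's bids, and uniform marginals leave her indifferent. A player who needs a majority also cares about risk. If she is behind on average she wants a volatile tally, and if she is ahead she wants a steady one. The allocations among which she was indifferent differ in exactly this respect.

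Our approach has a parallel in the dynamic persuasion game of \citet{whit}. There, a sender's payoff is a step function plus a nonlinear continuation value. The game is solved by finding, through a pair of differential equations, distributions that make this whole payoff linear in the rival's choice. The weaker sender copies the stronger one with probability equal to the ratio of their means, and otherwise goes to zero. Here the nonlinearity comes from the other fields instead of the future. We ask that an \emph{exponential moment} of the outcome in each field be log-linear in the rival's bid. Such moments multiply across independently drawn bids, so the rival's entire allocation enters only through its cost. The two resulting equations can be solved explicitly, and again the weaker player either copies the stronger or bids zero.

Our results are asymptotic. We do not find an exact equilibrium for a given finite $n$, and that problem remains open.

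\subsection{Related Literature}

Most work on the Colonel Blotto game concerns expected weight. \citet{gw} treat equal budgets, \citet{rob} unequal ones, and \citet{thomas} and \citet{prl} unequal weights. Closely related is the game in which budgets bind only in expectation, studied by \citet{bc}, \citet{myerson}, \citet{sp}, \citet{hart} and, as a model of persuasion, \citet{cotton}. Linear payoffs, and imitation by the weaker player, go back to this literature. What we share with \citet{whit} is the step of imposing linearity on a transformed payoff.

Less is known about majorities. With three fields and equal budgets the two objectives coincide, and the game was solved by \citet{bv}. \citet{wein}, the closest antecedent, obtains bounds on the value with unequal budgets. \citet{sr1,sr2} solve majority auctions with two bidders and three objects, and some with more bidders. \citet{beh} give approximation algorithms for reaching a target weight with a target probability. \citet{lake} and \citet{snyder} study majorities when each field is decided by a lottery, which leads to pure strategies. That a fixed proportional advantage eventually becomes decisive is a law of large numbers, and we claim no credit for it. To our knowledge, neither the limiting value in the critical range nor the exponential rate has been identified before.

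Several of our tools are borrowed. Drawing independent uniform bids and rescaling them is due to \citet{vls}, who show that it yields an approximate equilibrium for expected weight. We show that it controls the whole distribution of the tally. Counting comparisons by adding fractional parts is a device of \citet{stanley}. Our exponential bounds follow the Chernoff and change-of-measure pattern of large deviations theory \citep{dz}.

\section{The Game With Close Budgets}

There are $n$ fields with weights $w_1,\dots,w_n>0$ summing to $1$. The favorite (he) has budget $1$ and the underdog (she) has budget $r\in(0,1]$. They simultaneously choose $x,y\in\mathbb R_+^n$ with $\sum_i x_i\leq1$ and $\sum_i y_i\leq r$, and they may randomize. A field goes to the higher bid. The player with more than half of the weight receives $1$ and the other receives $0$.

Ties can occur in a field or in the final tally. To cover every way of resolving them, define
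\[
\Plow=\sup\ \inf_x\ \Prob\Big(\sum_i w_i\one\{y_i>x_i\}>\tfrac12\Big),\qquad
\Pup=\inf\ \sup_y\ \Prob\Big(\sum_i w_i\one\{y_i\geq x_i\}\geq\tfrac12\Big).
\]
The outer supremum is over the underdog's mixed strategies, and the outer infimum is over the favorite's.

\begin{remark}\label{ties}
Under any tie-breaking rule, the underdog's maxmin and minmax payoffs, and hence any equilibrium payoff, lie in $[\Plow,\Pup]$. If $r<1/2$, then $\Pup=0$.
\end{remark}
\begin{proof}
The first event implies that she wins, and the second is necessary for her to receive anything. If the favorite bids $x=w$, the fields in which she matches him have total weight at most $r$.
\end{proof}

Two statistics of the weights matter:
\[
\sigma=\Big(\sum_i w_i^2\Big)^{1/2}\qquad\text{and}\qquad\kappa=\frac{\max_i w_i}{\sigma}.
\]
Since $\sigma^2\leq\max_i w_i$, we have $\sigma\leq\kappa\leq1$. With equal weights both are $n^{-1/2}$.

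\subsection{Analysis of the Game with Close Budgets}

Uniform marginals are not enough. Suppose that weights are equal, $n$ is even and $r<1$. Let the underdog pair the fields and bid $2rU/n$ and $2r(1-U)/n$ in each pair, with $U$ uniform on $[0,1]$. If the favorite bids $1/n$ everywhere, he takes at least one field from each pair. She never gets a majority, however close $r$ is to $1$.

Consider instead the \emph{rescaled uniform} strategy. A player with budget $B$ draws $U_1,\dots,U_n$ independently and uniformly from $[0,1]$, and bids
\[
B\,\frac{w_iU_i}{\sum_j w_jU_j}
\]
in field $i$. Our first result bounds the distribution of the weight that this strategy concedes.

\begin{proposition}\label{tally}
There is an absolute constant $C$ with the following property. Suppose that a player uses the rescaled uniform strategy, and that the rival's budget is $\rho>0$ times as large. Let $L$ be the weight of the fields that the player does not win outright. For every strategy of the rival and every $q\in\mathbb R$,
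\[
\Prob(L\geq q)\leq\Phi\left(\frac{\sqrt3(\rho-2q)}{\sigma}+7\kappa^{-1/6}|\rho-1|\right)+C\kappa^{1/3}.
\]
\end{proposition}

The proof is in the appendix, and it rests on one identity. If $U$ is uniform and $\tau\in[0,1]$, then
\begin{equation}\label{wrap}
\one\{U\leq\tau\}+U-\tau\quad\text{is uniform on }[0,1].
\end{equation}
Read $U$ as the player's bid and $\tau$ as the rival's. The weight lost, plus own spending, minus the rival's spending, has a distribution that the rival cannot influence. Of course, independent draws do not respect the budget. But when budgets are close, rescaling converts overspending into lost weight at a rate of almost one for one. The tally therefore inherits the distribution of a weighted sum of independent uniforms, whose variance is $\sigma^2/12$.

Both players can use this strategy, and their guarantees meet.

\begin{theorem}\label{close}
There is an absolute constant $C$ such that, for all weights and all $r\in(0,1]$,
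\[
\Phi\left(-\sqrt3\,\frac{1-r}{\sigma}\right)-C\kappa^{1/3}\ \leq\ \Plow\ \leq\ \Pup\ \leq\ \Phi\left(-\sqrt3\,\frac{1-r}{\sigma}\right)+C\kappa^{1/3}.
\]
The rescaled uniform strategy secures the lower bound for the underdog and the upper bound for the favorite.
\end{theorem}

Neither player needs to know the other's budget to play this way. The weights enter the limit only through $1/\sigma^2$, the effective number of fields, so the underdog gains when weight is more concentrated.

Because Proposition \ref{tally} holds at every $q$, the same strategies serve for other objectives, such as a slight supermajority or a bonus for each additional seat.

\begin{corollary}\label{monotone}
Suppose that $1-r\leq\sigma^{2/3}$. Let the underdog maximize, and the favorite minimize, the expectation of $f(T)$, where $T$ is her share of the weight and $f\colon\mathbb R\to[0,1]$ is nondecreasing. Under any tie-breaking rule, the rescaled uniform strategy guarantees each player the level $\E f(r/2+\sigma\mathcal N/\sqrt{12})$ up to $C\kappa^{1/3}$. Here $\mathcal N$ is standard normal and $C$ is an absolute constant.
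\end{corollary}

\section{The Game With Distant Budgets}

When $1-r$ is much larger than $\sigma$, Theorem \ref{close} says only that the underdog's chance is small. We now ask how small. She wins through a large deviation of the tally, so the relevant payoff is an exponential moment.

Consider one field, with bids $u$ for the favorite and $v$ for the underdog measured as fractions of a common cap. For $t\geq0$ let
\[
k_t(u,v)=\exp\big\{t\big(\one\{v>u\}-v+ru\big)\big\},\qquad u,v\in[0,1].
\]
The exponent credits the underdog with a win and charges each player for spending. His spending is priced at $r$ times hers, so that the two charges cancel when both budgets are exhausted.

We look for a distribution of $u$ that makes the expectation of $k_t$ independent of $v$, and a distribution of $v$ that makes it independent of $u$. Equivalently, before the rival is charged, the logarithm of the expectation should be linear in the rival's bid. Differentiating the two conditions shows that both densities must be proportional to $e^{(1-r)tu}$ on $(0,1)$.

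Accordingly, let $\Lambda(t)=\log\big((e^t-1)/t\big)$, with $\Lambda(0)=0$, be the cumulant generating function of the uniform distribution. Let $F_t$ be the distribution on $[0,1]$ with density $\exp\{(1-r)tu-\Lambda((1-r)t)\}$, and set
\[
G_t=(1-r)\delta_0+rF_t\qquad\text{and}\qquad H(t)=\Lambda(t)-\Lambda((1-r)t),
\]
where $\delta_0$ is the point mass at zero. Under $G_t$ the underdog copies the favorite with probability $r$ and otherwise concedes the field.

\begin{proposition}\label{linear}
For all $t\geq0$ and $u,v\in[0,1]$,
\[
\int k_t(u',v)\,dF_t(u')=\int k_t(u,v')\,dG_t(v')=e^{H(t)}.
\]
\end{proposition}

In field $i$ we use $t=\lambda w_i$, for a common multiplier $\lambda$. Define
\[
g(\lambda)=\frac\lambda2-\sum_i H(\lambda w_i)\qquad\text{and}\qquad J=\sup_{\lambda\geq0}g(\lambda).
\]
The first identity gives the favorite a guarantee for every $n$ and all weights.

\begin{proposition}\label{upper}
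Fix $\lambda\geq0$. Let the favorite draw $u_i\sim F_{\lambda w_i}$ independently and bid $w_iu_i/\sum_j w_ju_j$ in field $i$. This strategy secures $\Pup\leq e(1+\lambda)e^{-g(\lambda)}$.
\end{proposition}

The second identity allows the underdog to match this bound.

\begin{theorem}\label{distant}
Fix $r_0\in(1/2,1)$ and $M\geq1$. There are constants $C$ and $n_0$ such that, if $n\geq n_0$, $r\in[r_0,1]$ and $\max_i w_i\leq M\min_i w_i$, then
\[
n^{-C}e^{-J}\ \leq\ \Plow\ \leq\ \Pup\ \leq\ Cn\,e^{-J}.
\]
\end{theorem}

The underdog's strategy is to pick $\lambda$ at random, draw $v_i\sim G_{\lambda w_i}$ independently, and bid in proportion to $w_iv_i$. To evaluate it against a given allocation $x$, we reweight her draws by $k$. Proposition \ref{linear} says that the normalizing constant does not depend on $x$. As a result, outcomes in which she barely wins while barely meeting her budget have likelihood ratio at most a constant times $e^J$.

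It remains to make such outcomes reasonably likely under the reweighted distribution. There are two targets, the tally and the budget, and two parameters, the multiplier and the cap. A topological argument shows that some pair of parameters hits both targets. Rescaling supplies the cap automatically, and guessing the multiplier costs her only a polynomial factor.

\subsection{Equal Weights}

With identical fields, the two theorems take a simple form.

\begin{corollary}\label{equal}
Let $w_i=1/n$ for all $i$, and let $n\to\infty$.
\begin{enumerate}
\item If $\sqrt n(1-r)\to c\geq0$, then $\Plow$ and $\Pup$ converge to $\Phi(-\sqrt3c)$.
\item If $r\in(1/2,1)$ is fixed, then $\Plow$ and $\Pup$ are $n^{O(1)}e^{-nI(r)}$, with $I$ as in the introduction.
\item $I(r)\to\log2$ as $r\downarrow1/2$, and $I(r)=\frac32(1-r)^2+O((1-r)^4)$ as $r\uparrow1$.
\end{enumerate}
\end{corollary}

The last expansion agrees with the tail of the normal limit. At the other end, an underdog with just over half of her rival's budget does, on the exponential scale, as well as someone who must call $n$ fair coins correctly. In between, for example, $I(2/3)\approx0.197$.

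\section{Discussion}

When players count expected weight and the fields are many, the underdog's payoff is $r/2$, so each unit of budget has the same worth. Majority rule concentrates that worth in a narrow range. A proportional gap of order $\sigma$ moves her chance from one half to almost nothing, and a fixed gap makes it exponentially small.

Good play looks much the same in both regimes: draw bids independently, then rescale them to the budget. What changes is the distribution of the draws. With a wide gap, the favorite shifts his bids toward the cap, and the underdog imitates him in a fraction $r$ of the fields and abandons the rest.

Our analysis leaves three questions open. The first is the exact value for finite $n$, or at least the polynomial factor in Theorem \ref{distant}. The second is the case of a few large fields among many small ones, where $\kappa$ does not vanish. The third is the limit law for quotas far from one half. There, budgets in the critical range are no longer close, and rescaling no longer trades spending for weight one for one.

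\begin{thebibliography}{99}
\bibitem[Behnezhad et~al.(2018)]{beh} Behnezhad, S., A. Blum, M. Derakhshan, M. HajiAghayi, M. Mahdian, C. Papadimitriou, R. Rivest, S. Seddighin, and P. Stark (2018). From battlefields to elections: Winning strategies of Blotto and auditing games. \emph{Proceedings of SODA}.
\bibitem[Bell and Cover(1980)]{bc} Bell, R., and T. Cover (1980). Competitive optimality of logarithmic investment. \emph{Mathematics of Operations Research} 5.
\bibitem[Boleslavsky and Cotton(2015)]{cotton} Boleslavsky, R., and C. Cotton (2015). Grading standards and education quality. \emph{American Economic Journal: Microeconomics} 7.
\bibitem[Borel(1921)]{borel} Borel, \'E. (1921). La th\'eorie du jeu et les \'equations int\'egrales \`a noyau sym\'etrique. \emph{Comptes Rendus de l'Acad\'emie des Sciences} 173.
\bibitem[Borel and Ville(1938)]{bv} Borel, \'E., and J. Ville (1938). \emph{Applications de la th\'eorie des probabilit\'es aux jeux de hasard}. Gauthier-Villars.
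\bibitem[Dembo and Zeitouni(1998)]{dz} Dembo, A., and O. Zeitouni (1998). \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer.
\bibitem[Gross and Wagner(1950)]{gw} Gross, O., and R. Wagner (1950). A continuous Colonel Blotto game. RAND Memorandum RM-408.
\bibitem[Hart(2008)]{hart} Hart, S. (2008). Discrete Colonel Blotto and General Lotto games. \emph{International Journal of Game Theory} 36.
\bibitem[Kovenock and Roberson(2012)]{kr} Kovenock, D., and B. Roberson (2012). Conflicts with multiple battlefields. In \emph{The Oxford Handbook of the Economics of Peace and Conflict}.
\bibitem[Kulpa(1997)]{kulpa} Kulpa, W. (1997). The Poincar\'e--Miranda theorem. \emph{American Mathematical Monthly} 104.
\bibitem[Lake(1979)]{lake} Lake, M. (1979). A new campaign resource allocation model. In \emph{Applied Game Theory}. Physica-Verlag.
\bibitem[Myerson(1993)]{myerson} Myerson, R. (1993). Incentives to cultivate favored minorities under alternative electoral systems. \emph{American Political Science Review} 87.
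\bibitem[Perchet et~al.(2022)]{prl} Perchet, V., P. Rigollet, and T. Le Gouic (2022). An algorithmic solution to the Blotto game using multi-marginal couplings. \emph{Proceedings of EC}.
\bibitem[Roberson(2006)]{rob} Roberson, B. (2006). The Colonel Blotto game. \emph{Economic Theory} 29.
\bibitem[Sahuguet and Persico(2006)]{sp} Sahuguet, N., and N. Persico (2006). Campaign spending regulation in a model of redistributive politics. \emph{Economic Theory} 28.
\bibitem[Snyder(1989)]{snyder} Snyder, J. (1989). Election goals and the allocation of campaign resources. \emph{Econometrica} 57.
\bibitem[Stanley(1977)]{stanley} Stanley, R. (1977). Eulerian partitions of a unit hypercube. In \emph{Higher Combinatorics}. Reidel.
\bibitem[Szentes and Rosenthal(2003a)]{sr1} Szentes, B., and R. Rosenthal (2003a). Three-object two-bidder simultaneous auctions: Chopsticks and tetrahedra. \emph{Games and Economic Behavior} 44.
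\bibitem[Szentes and Rosenthal(2003b)]{sr2} Szentes, B., and R. Rosenthal (2003b). Beyond chopsticks: Symmetric equilibria in majority auction games. \emph{Games and Economic Behavior} 45.
\bibitem[Thomas(2018)]{thomas} Thomas, C. (2018). $N$-dimensional Blotto game with heterogeneous battlefield values. \emph{Economic Theory} 65.
\bibitem[Vu et~al.(2019)]{vls} Vu, D. Q., P. Loiseau, and A. Silva (2019). Approximate equilibria in generalized Colonel Blotto and generalized Lottery Blotto games. arXiv preprint.
\bibitem[Weinstein(2012)]{wein} Weinstein, J. (2012). Two notes on the Blotto game. \emph{The B.E. Journal of Theoretical Economics} 12.
\bibitem[Whitmeyer(2018)]{whit} Whitmeyer, M. (2018). Dynamic competitive persuasion. arXiv preprint, first version November 2018.
\end{thebibliography}

\appendix

\section{Omitted Proofs}

We use four standard results. In the first three, $X=\sum_i X_i$ is a sum of independent centered random variables with total variance $s^2$, and $a>0$.
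\begin{itemize}
\item \emph{Hoeffding.} If $X_i$ lies in an interval of length $l_i$, then $\Prob(X\geq a)\leq\exp(-2a^2/\sum_i l_i^2)$.
\item \emph{Bernstein.} If $|X_i|\leq l$, then $\Prob(X\geq a)\leq\exp\big(-a^2/(2s^2+2la/3)\big)$.
\item \emph{Berry--Esseen.} $\sup_z|\Prob(X\leq sz)-\Phi(z)|\leq C\sum_i\E|X_i|^3/s^3$ for an absolute constant $C$.
\item \emph{Poincar\'e--Miranda} \citep[see][]{kulpa}. Let two functions be continuous on a rectangle. If one is negative on the left edge and positive on the right, and the other is negative on the bottom edge and positive on the top, then they have a common zero.
\end{itemize}
The value of $C$ may change from line to line, and $\varphi$ is the standard normal density.

\subsection{Proposition \ref{tally} Proof}
\begin{proof}
Put $\delta=\kappa^{1/3}$ and $h=\sigma\kappa^{-1/6}$, so that $\delta\sigma\leq h\leq\kappa^{5/6}$. We may assume that $\kappa^{5/6}\leq1/8$, since otherwise the claim holds for large $C$.

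It suffices to consider a pure strategy of the rival. Write the rival's bid in field $i$ as $Bw_i\xi_i$, where $B$ is the player's own budget, so that $\sum_i w_i\xi_i\leq\rho$. Define
\[
S=\sum_i w_iU_i,\qquad L(s)=\sum_i w_i\one\{U_i\leq s\xi_i\},\qquad m(s)=\E L(s)=\sum_i w_i\min\{s\xi_i,1\}.
\]
Then $L=L(S)$, the function $L(\cdot)$ is nondecreasing, and $m(s)\leq\rho s$.

Let $\mathcal S$ consist of the points $1/2+j\delta\sigma$, $j\in\mathbb Z$, that are within $2h$ of $1/2$. It has at most $4\kappa^{-1/2}+1$ elements, all in $[1/4,3/4]$. For $s\in\mathcal S$ let
\[
R(s)=\big[L(s)-m(s)\big]-\big[L(\tfrac12)-m(\tfrac12)\big].
\]
This is a sum of independent terms. Term $i$ is $\pm w_i$ times the centered indicator of an event of probability $|\min\{s\xi_i,1\}-\min\{\xi_i/2,1\}|$. That probability is zero if $\xi_i\geq4$, and is at most $8h$ otherwise. So the terms are bounded by $\kappa\sigma$ and their total variance is at most $8h\sigma^2$. By Bernstein's inequality,
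\[
\Prob\big(R(s)\geq\delta\sigma\big)\leq\exp\left(-\frac{\delta^2}{16h+2\kappa\delta/3}\right)\leq\exp\left(-\frac{\kappa^{-1/6}}{17}\right).
\]
By Chebyshev's inequality, $\Prob(|S-1/2|>h)\leq\kappa^{1/3}/12$. Hence, outside an event of probability at most $C\kappa^{1/3}$, we have $|S-1/2|\leq h$ and $R(s)<\delta\sigma$ for all $s\in\mathcal S$.

On this good event, choose $s\in\mathcal S$ with $S\leq s\leq S+\delta\sigma$. Then
\[
L\leq L(s)\leq\rho(S+\delta\sigma)+\delta\sigma+L(\tfrac12)-m(\tfrac12).
\]
With $\tau_i=\min\{\xi_i/2,1\}$, define
\[
N=S-\tfrac12+L(\tfrac12)-m(\tfrac12)=\sum_i w_i\big(\one\{U_i\leq\tau_i\}+U_i-\tau_i-\tfrac12\big).
\]
Since $\rho S=\rho/2+(S-1/2)+(\rho-1)(S-1/2)$ and $(1+\rho)\delta\sigma\leq2\delta\sigma+|\rho-1|h$, the good event implies
\[
L\leq\frac\rho2+N+2\delta\sigma+2|\rho-1|h.
\]
By \eqref{wrap}, $N$ is a weighted sum of independent centered uniforms, with variance $\sigma^2/12$. Its Berry--Esseen error is at most $C\sum_i w_i^3/\sigma^3\leq C\kappa$. Therefore
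\[
\Prob(L\geq q)\leq\Phi\left(\frac{\sqrt3(\rho-2q)}{\sigma}+4\sqrt3\,\delta+4\sqrt3\,\kappa^{-1/6}|\rho-1|\right)+C\kappa^{1/3}.
\]
The claim follows because $\Phi$ is $1$-Lipschitz and $4\sqrt3<7$.
\end{proof}

\subsection{Theorem \ref{close} Proof}
\begin{proof}
Take $q=1/2$ in Proposition \ref{tally}, and let $z=\sqrt3(\rho-1)/\sigma$ and $\eta=5\kappa^{5/6}$. We may assume that $\eta\leq1/2$. Because $\sigma\leq\kappa$, the argument of $\Phi$ is at most $z+\eta|z|$. Moreover,
\[
\Phi(z+\eta|z|)-\Phi(z)\leq\eta|z|\varphi(z/2)\leq\eta.
\]
Thus $\Prob(L\geq1/2)\leq\Phi(z)+C\kappa^{1/3}$.

Let $a=\sqrt3(1-r)/\sigma$. Applying this bound to the favorite, with $\rho=r$, and to the underdog, with $\rho=1/r$, gives
\[
\Pup\leq\Phi(-a)+C\kappa^{1/3}\qquad\text{and}\qquad\Plow\geq\Phi(-a/r)-C\kappa^{1/3}.
\]
If $r\geq1/2$, then
\[
\Phi(-a)-\Phi(-a/r)\leq\varphi(a)\,a\,\frac{1-r}{r}\leq\frac{2\sigma}{\sqrt3}\,a^2\varphi(a)\leq\sigma.
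\]
If $r<1/2$, then $\Phi(-a)\leq1/a\leq2\sigma$. In either case the difference is at most $2\kappa$.
\end{proof}

\subsection{Corollary \ref{monotone} Proof}
\begin{proof}
Let $T^*=r/2+\sigma\mathcal N/\sqrt{12}$. We may assume that $\sigma^{2/3}\leq1/2$, so that $r\geq1/2$. Note that $\kappa^{-1/6}(1-r)\leq\kappa^{1/2}$.

When the favorite uses the strategy, $T\leq L$. Proposition \ref{tally} with $\rho=r$ gives $\Prob(T\geq q)\leq\Prob(T^*\geq q)+C\kappa^{1/3}$ for every $q$.

When the underdog uses it, $T\geq1-L$. We have $1/r-2=-r+(1-r)^2/r$ and $(1-r)^2/(r\sigma)\leq2\kappa^{1/3}$. So Proposition \ref{tally} with $\rho=1/r$, applied at $1-q$, gives $\Prob(T\leq q)\leq\Prob(T^*\leq q)+C\kappa^{1/3}$ for every $q$.

Finally, $\E f(T)=\int_0^1\Prob(f(T)>a)\,da$. Each set $\{f>a\}$ is empty, the whole line or an upper half-line, and $T^*$ is atomless. Integrating the two bounds over $a$ completes the proof.
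\end{proof}

\subsection{Proposition \ref{linear} Proof}
\begin{proof}
The case $t=0$ is trivial. Let $t>0$ and $s=(1-r)t$. By \eqref{wrap},
\[
\int k_t(u,v)\,dF_t(u)=e^{-\Lambda(s)}\int_0^1e^{t(\one\{u<v\}+u-v)}\,du=e^{\Lambda(t)-\Lambda(s)}.
\]
For the second identity, split the integral at $u$:
\begin{align*}
\int k_t(u,v)\,dG_t(v)
&=(1-r)e^{rtu}+re^{rtu-\Lambda(s)}\left[\int_0^ue^{-rtv}\,dv+e^t\int_u^1e^{-rtv}\,dv\right]\\
&=(1-r)e^{rtu}+\frac{e^{-\Lambda(s)}}{t}\Big[e^t-1-e^{rtu}(e^s-1)\Big].
\end{align*}
Since $e^{-\Lambda(s)}(e^s-1)=s=(1-r)t$, the terms in $e^{rtu}$ cancel. What remains is $e^{\Lambda(t)-\Lambda(s)}$.
\end{proof}

\subsection{Proposition \ref{upper} Proof}
\begin{proof}
The case $\lambda=0$ is trivial. Fix $\lambda>0$ and an allocation $y$. Let $K=\lceil\lambda\rceil$ and $S=\sum_i w_iu_i$, which lies in $(0,1]$ almost surely. For $j=1,\dots,K$ define the nonrandom numbers
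\[
v_i^j=\min\left\{\frac{jy_i}{Kw_i},1\right\},\qquad\text{so that}\qquad\sum_i w_iv_i^j\leq\frac{rj}{K}.
\]
Let $A_j$ be the event that $(j-1)/K<S\leq j/K$ and $\sum_i w_i\one\{y_i\geq x_i\}\geq1/2$. On $A_j$, the inequality $y_i\geq x_i=w_iu_i/S$ implies $v_i^j\geq u_i$, and equality has probability zero. Hence, almost surely on $A_j$,
\[
\prod_i k_{\lambda w_i}(u_i,v_i^j)\geq\exp\left\{\lambda\left(\frac12-\frac{rj}{K}+\frac{r(j-1)}{K}\right)\right\}\geq e^{\lambda/2-1}.
\]
By independence and Proposition \ref{linear}, the product has expectation $\exp\sum_i H(\lambda w_i)$. Markov's inequality gives $\Prob(A_j)\leq e^{1-g(\lambda)}$. Now sum over $j$.
\end{proof}

\subsection{Theorem \ref{distant} Proof}
\begin{proof}
Constants depend only on $r_0$ and $M$, and $n$ is large. We have $1/(Mn)\leq w_i\leq M/n$ and $\sigma^2\leq M/n$. Let $c_0=(2r_0-1)/8$, so that $r_0=1/2+4c_0$.

\medskip
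\noindent\textbf{Step 1: the range of $\lambda$, and the upper bound.}
Let $\ell(\tau)=\log(\sinh\tau/\tau)$, which is increasing on $[0,\infty)$. Then $\Lambda(t)=t/2+\ell(t/2)$. Since $1-r\leq1/2$,
\[
H(t)\geq\frac{rt}{2}+\ell(t/2)-\ell(t/4)=\frac{rt}{2}+t\chi(t),\qquad\text{where}\quad\chi(t)=\frac{\log\cosh(t/4)}{t}.
\]
The function $\chi$ increases from $0$ to $1/4$, and $\chi(t)/t\to1/32$ as $t\to0$. It follows that
\begin{equation}\label{gbound}
g(\lambda)\leq\lambda\left[\frac{1-r}{2}-\chi\left(\frac{\lambda}{Mn}\right)\right].
\end{equation}
Fix a positive integer $\nu$ with $\chi(\nu/M)\geq1/4-c_0$, and put $\bar\lambda=\nu n$. As $(1-r)/2\leq1/4-2c_0$,
\begin{equation}\label{gneg}
g(\lambda)\leq-c_0\lambda\qquad\text{for all }\lambda\geq\bar\lambda.
\end{equation}
So $J$ is attained in $[0,\bar\lambda]$, and Proposition \ref{upper} gives $\Pup\leq Cne^{-J}$. Also, $\chi(t)/t$ is bounded below by a positive constant on $(0,\nu/M]$, so \eqref{gbound} gives
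\begin{equation}\label{Jbound}
0\leq J\leq Cn(1-r)^2.
\end{equation}

We turn to the lower bound. Until Step 6, assume that
\begin{equation}\label{gap}
(1-r)^2\geq\frac{6M\log n}{n}.
\end{equation}

\medskip
\noindent\textbf{Step 2: the strategy and a change of measure.}
The underdog picks $\lambda$ uniformly from $\mathcal L=\{0,1/n,2/n,\dots,\bar\lambda\}$. She then draws $v$ from $G^\lambda=\bigotimes_i G_{\lambda w_i}$, and bids $y_i=rw_iv_i/S$, where $S=\sum_i w_iv_i$. If $S=0$, she bids nothing.

Fix an allocation $x$ of the favorite. Put $a_i=x_i/w_i+1/n$, so that $\sum_i w_ia_i\leq1+1/n$. Let $\bar b=2/(3c_0)$. Let $\mathcal B$ be a grid from $1/n$ to $\bar b$, with at most $Cn^2\log n$ points, in which consecutive points have ratio at most $1+n^{-2}$.

For $\pi=(\lambda,b)\in\mathcal L\times\mathcal B$, set $t_i=\lambda w_i$ and $u_i=\min\{a_i/b,1\}$. By Proposition \ref{linear},
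\[
dQ_i^\pi(v_i)=k_{t_i}(u_i,v_i)\,e^{-H(t_i)}\,dG_{t_i}(v_i)
\]
defines a probability measure. Let $Q^\pi=\bigotimes_i Q_i^\pi$, and define
\[
W=\sum_i w_i\one\{v_i>u_i\},\qquad D=\sum_i w_i(v_i-ru_i),\qquad Y=W-D-\tfrac12.
\]
Then
\begin{equation}\label{lr}
\log\frac{dQ^\pi}{dG^\lambda}=\lambda Y+g(\lambda).
\end{equation}
Let $\varepsilon=9M/n$, and consider the event
\[
E^\pi=\{W>1/2,\ \ D\leq-2/n,\ \ Y\leq7\varepsilon\}.
\]

The underdog wins outright on $E^\pi$. To see this, we first check that $bS\leq r$. If $b\leq1/2$, this holds because $S\leq1$. If $b>1/2$, then
\[
bS=bD+r\sum_i w_ibu_i\leq-\frac1n+r\Big(1+\frac1n\Big)\leq r.
\]
Thus $y_i\geq bw_iv_i$. If $v_i>u_i$, then $u_i<1$, so $u_i=a_i/b$ and $y_i>w_ia_i>x_i$. These fields have weight $W>1/2$.

On $E^\pi$, the right side of \eqref{lr} is at most $63M\nu+J$. Averaging over $\lambda$ and $b$, her probability of winning outright is therefore at least
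\begin{equation}\label{avg}
\frac{e^{-J-63M\nu}}{|\mathcal L|\,|\mathcal B|}\sum_\pi Q^\pi(E^\pi).
\end{equation}
We will show that the sum is at least $1/2$. To do so, we construct all the $Q^\pi$ on one probability space and show that, with high probability, some $E^\pi$ occurs.

\medskip
\noindent\textbf{Step 3: a coupling.}
Let $m$ be the sum of $\delta_0$ and Lebesgue measure on $[0,1]$. Dropping subscripts on $t_i$ and $u_i$, the density of $Q_i^\pi$ with respect to $m$ is
\begin{equation}\label{dens}
q_i^\pi(0)=(1-r)e^{rtu-H(t)},\qquad q_i^\pi(v)=r\,e^{t\one\{v>u\}-rt(v-u)-\Lambda(t)}\quad\text{for }v>0.
\end{equation}
Since $t\leq M\nu$, it is bounded by $\bar q=e^{M\nu}$.

Independently for each $i$, draw an i.i.d.\ sequence of points $(v,\zeta)$ from the normalized product of $m$ and Lebesgue measure on $[0,\bar q]$. Let $v_i^\pi$ be the first coordinate of the first point with $\zeta\leq q_i^\pi(v)$. Then $v^\pi$ has law $Q^\pi$ for every $\pi$. Write $W^\pi$, $D^\pi$ and $Y^\pi$ for the corresponding statistics.

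Call $\pi$ and $\pi'$ \emph{neighbors} if they are corners of a common cell of the grid $\mathcal L\times\mathcal B$. For neighbors, $|t_i-t_i'|\leq M/n^2$ and $|u_i-u_i'|\leq n^{-2}$. By \eqref{dens}, the two densities differ by at most $C/n^2$, except on the interval between $u_i$ and $u_i'$. Hence $\int|q_i^\pi-q_i^{\pi'}|\,dm\leq C/n^2$.

The draws $v_i^\pi$ and $v_i^{\pi'}$ agree unless the first point that lies under either density lies under only one. This has probability
\[
\frac{\int|q_i^\pi-q_i^{\pi'}|\,dm}{\int\max\{q_i^\pi,q_i^{\pi'}\}\,dm}\leq\frac{C}{n^2}.
\]
The probability that $\one\{v_i^\pi>u_i\}\neq\one\{v_i^\pi>u_i'\}$ is at most $\bar q/n^2$. Call field $i$ \emph{unstable} for the pair if the draws disagree or these indicators differ.

Fields are independent, so five or more are unstable with probability at most $n^5(C/n^2)^5$. There are at most $Cn^4\log n$ pairs of neighbors. Thus, with probability $1-o(1)$, every pair has at most four unstable fields. In that case $|W^\pi-W^{\pi'}|\leq4M/n$ and $|D^\pi-D^{\pi'}|\leq4M/n+n^{-2}$, so
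\begin{equation}\label{cont}
|W^\pi-W^{\pi'}|\leq\varepsilon\quad\text{and}\quad|Y^\pi-Y^{\pi'}|\leq\varepsilon\qquad\text{for all neighbors }\pi,\pi'.
\end{equation}

\medskip
\noindent\textbf{Step 4: the four edges.}
With probability $1-o(1)$, the following hold at all grid points of the stated edges.

\emph{If $b=1/n$, then $W^\pi=0$.} Indeed, every $u_i$ equals $1$.

\emph{If $b=\bar b$, then $W^\pi>1/2+c_0/2$.} Integrating \eqref{dens} and using the concavity of $a\mapsto1-e^{-t_ia}$ gives
\[
Q_i^\pi(v_i>u_i)=\frac{1-e^{-rt_i(1-u_i)}}{1-e^{-t_i}}\geq r(1-u_i)
\]
for $t_i>0$. For $t_i=0$ the probability is exactly $r(1-u_i)$. Since $\sum_i w_iu_i\leq2/\bar b=3c_0$, we get $\E W^\pi\geq r_0-3c_0=1/2+c_0$. By Hoeffding's inequality, the claim fails at a given point with probability at most $\exp(-c_0^2n/(2M))$.

\emph{If $\lambda=0$, then $Y^\pi<0$.} Here $Q_i^\pi=G_0$, so $\E[\one\{v_i>u_i\}-v_i+ru_i]=r/2$ and $\E Y^\pi=-(1-r)/2$. The variable $\one\{v_i>u_i\}-v_i$ lies in $[-u_i,1-u_i]$. By Hoeffding's inequality and \eqref{gap}, the claim fails at a given point with probability at most $\exp(-n(1-r)^2/(2M))\leq n^{-3}$.

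\emph{If $\lambda=\bar\lambda$, then $Y^\pi>c_0/2$.} On the event $\{Y\leq c_0/2\}$, \eqref{gneg} and \eqref{lr} give $dQ^\pi/dG^{\bar\lambda}\leq e^{-c_0\bar\lambda/2}$. So this event has $Q^\pi$-probability at most $e^{-c_0\bar\lambda/2}$.

Each edge has at most $Cn^2\log n$ points, and a union bound completes the step.

\medskip
\noindent\textbf{Step 5: hitting both targets.}
Suppose that \eqref{cont} and the four edge conditions hold. For large $n$, this has probability at least $1/2$. Cut each cell of the grid into two triangles, and extend $W^\pi$ and $Y^\pi$ affinely over each triangle. This gives continuous functions $W$ and $Y$ on $[0,\bar\lambda]\times[1/n,\bar b]$.

For large $n$, the function $W-1/2-2\varepsilon$ is negative where $b=1/n$ and positive where $b=\bar b$. The function $Y-6\varepsilon$ is negative where $\lambda=0$ and positive where $\lambda=\bar\lambda$. By the Poincar\'e--Miranda theorem they have a common zero. Let $\pi$ be a vertex of a triangle containing it. By \eqref{cont},
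\[
\tfrac12+\varepsilon\leq W^\pi\leq\tfrac12+3\varepsilon\qquad\text{and}\qquad5\varepsilon\leq Y^\pi\leq7\varepsilon.
\]
Hence $D^\pi=W^\pi-\frac12-Y^\pi\leq-2\varepsilon\leq-2/n$, and $v^\pi\in E^\pi$.

It follows that $\sum_\pi Q^\pi(E^\pi)\geq1/2$. None of the estimates depends on $x$, and $|\mathcal L|\,|\mathcal B|\leq Cn^4\log n$. So \eqref{avg} gives $\Plow\geq n^{-5}e^{-J}$ for large $n$.

\medskip
\noindent\textbf{Step 6: small gaps.}
If \eqref{gap} fails, let $r_1=1-\sqrt{6M\log n/n}$, which lies in $[r_0,r)$ for large $n$. The underdog can use her strategy for the budget $r_1$. By \eqref{Jbound}, the exponent $J$ at $r_1$ is at most $C\log n$. She therefore wins outright with probability at least $n^{-C}$. This is at least $n^{-C}e^{-J}$, because $J\geq0$.
\end{proof}

\subsection{Corollary \ref{equal} Proof}
\begin{proof}
Part 1 is Theorem \ref{close} with $\sigma=\kappa=n^{-1/2}$. For part 2, put $\lambda=2n\tau$. With $\ell$ as in the previous proof,
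\[
\frac{g(\lambda)}{n}=(1-r)\tau-\ell(\tau)+\ell((1-r)\tau).
\]
Thus $J=nI(r)$, and Theorem \ref{distant} applies.

For each $\tau$, this expression is continuous and nonincreasing in $r$. At $r=1/2$ it equals $\tau/2-\log\cosh(\tau/2)$, whose supremum is $\log2$. This gives the first limit in part 3.

As $r\uparrow1$, \eqref{gbound} shows that the maximizing $\tau$ is $O(1-r)$. For such $\tau$ the expression is $(1-r)\tau-\tau^2/6+O((1-r)^4)$. The quadratic is maximized at $\tau=3(1-r)$, where it equals $\frac32(1-r)^2$.
\end{proof}

\end{document}
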